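# A short proof of speed selection for segregated rotating waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spadaro, Verzini and Zilio proved that the asymmetry of competition uniquely selects the speed and profile of equivariant segregated rotating waves on a circle. We give a short, elementary proof of their full theorem, based on one Wronskian identity used three times. In a separate section we answer a question of theirs: without their enhanced KPP hypothesis the speed need not be unique, even for a strictly concave reaction.

## 1. Introduction

Fix $\alpha>0$. Let $f\in C^1([0,\infty))$ satisfy, for some $\bar u>0$,

$$f(0)=f(\bar u)=0,\qquad f>0\ \text{ on }(0,\bar u),\qquad f<0\ \text{ on }(\bar u,\infty),\qquad a:=f'(0)>\frac{\pi^2}{4\alpha^2}. \tag{F}$$

Given $\lambda$, we seek a speed $\omega\in\mathbb R$ and a profile $u$ such that

$$u''+\omega u'+f(u)=0\ \text{ and }\ u>0\ \text{ in }(-\alpha,\alpha),\qquad u(\pm\alpha)=0, \tag{1}$$

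$$u'(-\alpha)+\lambda u'(\alpha)=0. \tag{2}$$

With $\alpha=\pi R/k$, this describes $k$ segregated species that share one profile and rotate around a circle of radius $R$. The number $\lambda$ is the ratio of the competition coefficients of neighbouring species. Put

$$\omega^*=\sqrt{4a-\pi^2/\alpha^2},\qquad \lambda^*=e^{\omega^*\alpha},\qquad \kappa(s)=\frac{f(s)}s-f'(s).$$

**Theorem 1.** *Assume (F), and that $\kappa$ is positive and nondecreasing on $(0,\bar u)$. Then (1)–(2) has a solution if and only if $1/\lambda^*<\lambda<\lambda^*$. The solution $(u(\cdot,\lambda),\omega(\lambda))$ is unique, and $u(\cdot,\lambda)\in C^3([-\alpha,\alpha])$. The map*

$$(1/\lambda^*,\lambda^*)\ni\lambda\longmapsto (u(\cdot,\lambda),\omega(\lambda))\in C^2([-\alpha,\alpha])\times(-\omega^*,\omega^*)$$

*is $C^1$ and satisfies $u(x,1/\lambda)=u(-x,\lambda)$ and $\omega(1/\lambda)=-\omega(\lambda)$. The function $\omega(\lambda)$ is strictly increasing and onto $(-\omega^*,\omega^*)$. In particular, $\omega(1)=0$ and $\omega(\lambda)\to\omega^*$ as $\lambda\to\lambda^*$.*

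### Previous work

The theorem is due to Spadaro, Verzini and Zilio [5, Theorems 1.5 and 1.6]. They assume the *enhanced KPP condition* that $\kappa$ is strictly increasing. Since $\kappa(0^+)=0$, their assumption implies ours. To my knowledge, theirs is the only previous proof. It has three parts.

1. For fixed $\omega$, the solution $u_\omega$ of (1) is constructed by monotone iteration and shown to be unique by a sweeping argument. Its differentiability in $\omega$ comes from the Fredholm alternative and the implicit function theorem in Banach spaces.
2. The ratio of the boundary slopes is shown to increase with $\omega$. This uses a maximum principle derived from the principal eigenvalue, and a classification of the sign patterns of $\partial_\omega u_\omega$. One pattern requires a second linearized problem, for a renormalized profile.
3. The range of this ratio is found with the Crandall–Rabinowitz bifurcation theorem.

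The later paper of Li and Terracini [3] treats a different problem: segregated profiles on an interval with prescribed drift, or on a ball.

### What is new

The main observation is that **$\partial_\omega\log u_\omega$ is strictly decreasing in $x$**. This follows by examining the maximum of a Wronskian, and it replaces part 2 with no case distinction. A single shooting argument, using the same Wronskian, replaces parts 1 and 3.

Beyond calculus and the implicit function theorem for a scalar equation, we use only two textbook facts [2, Chapters V and XI].

- An initial value problem with $C^1$ right-hand side has a unique solution, which is $C^1$ jointly in the variable, the data and the parameters.
- (Sturm) If $c$ is continuous and has a positive limit at $+\infty$, no solution of $y''+cy=0$ is positive for all large $x$.

Sections 2–4 contain the whole proof. Section 5, which is not needed for it, settles the open problem in [5, Remark 1.3].

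Some ideas are borrowed. The plan of inverting the slope ratio, the log-concavity of $u_\omega$ and the function $h$ of Section 4 come from [5, Section 3]. There, $h$ is shown to decrease to the right of the maximum of $u_\omega$. Wronskian identities and time maps are classical (see [2, 4]), as is the family of arches in Section 3 (see [1, §3.2]). Everything we need about them is proved below.

## 2. The identity

Until Section 4 we assume only (F) and $\kappa>0$ on $(0,\bar u)$. Since $(f(s)/s)'=-\kappa(s)/s$, we have $f(s)/s<a$ on that interval.

On an interval where $0<u<\bar u$, suppose that for some constant $\sigma$

$$u''+\omega u'+f(u)=0,\qquad v''+\omega v'+f'(u)v=-\sigma u'.$$

Define

$$W:=e^{\omega x}(uv'-u'v)=e^{\omega x}u^2\,(v/u)'.$$

Then $W'=e^{\omega x}\big(u(v''+\omega v')-v(u''+\omega u')\big)$, that is,

$$W'=e^{\omega x}\,u\,\big(\kappa(u)\,v-\sigma u'\big). \tag{3}$$

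We shall take for $v$ the derivative of a solution with respect to its height, to $x$, and to $\omega$.

## 3. The Dirichlet problem

**Proposition 2.** *Problem (1) has a solution if and only if $|\omega|<\omega^*$. The solution $u_\omega$ is unique and belongs to $C^3([-\alpha,\alpha])$. Its derivative vanishes at exactly one point of $[-\alpha,\alpha]$. The map $\omega\mapsto u_\omega\in C^2([-\alpha,\alpha])$ is $C^1$, and*

$$\Lambda(\omega):=-\frac{u_\omega'(-\alpha)}{u_\omega'(\alpha)}\longrightarrow e^{\pm\omega^*\alpha}\qquad\text{as }\omega\to\pm\omega^*.$$

*Proof.* Every solution of (1) has $\max u<\bar u$. Indeed, a larger maximum would have $u''>0$, and a maximum equal to $\bar u$ would force $u\equiv\bar u$. Also $|\omega|<2\sqrt a$, because $y=e^{\omega x/2}u$ satisfies

$$y''+\big(f(u)/u-\omega^2/4\big)\,y=0 \tag{4}$$

and, being positive with zero boundary values, cannot be convex.

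We may therefore redefine $f$ outside $[0,\bar u]$ so that it is $C^1$ and globally Lipschitz on $\mathbb R$, and shoot from the maximum. Let $U(x;\omega,m)$, $x\in\mathbb R$, solve

$$U''+\omega U'+f(U)=0,\qquad U(0)=m,\quad U'(0)=0.$$

The functions $U$ and $U'$ are $C^1$ in $(x,\omega,m)$, and by the equation so is $U''$. Moreover, $U(-x;\omega,m)=U(x;-\omega,m)$. Let $|\omega|<2\sqrt a$ and $0<m<\bar u$.

*Step 1: $U$ forms an arch.* Since $(e^{\omega x}U')'=-e^{\omega x}f(U)$, we have $U'<0$ for $x>0$, up to and including the first zero of $U$. If there were no such zero, $U$ would decrease to a limit $\ell\ge0$. If $\ell>0$, then $(U'+\omega U)'\to-f(\ell)<0$ gives $U'\to-\infty$, which is absurd. If $\ell=0$, the coefficient in (4) tends to $a-\omega^2/4>0$, contradicting Sturm's theorem.

By reflection, $U$ has consecutive zeros $x_-<0<x_+$, and $U'$ vanishes on $[x_-,x_+]$ only at $0$. The zeros are simple, so the length and the slope ratio

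$$L(\omega,m)=x_+-x_-,\qquad S(\omega,m)=-U'(x_-)/U'(x_+)$$

are $C^1$ functions. The solutions of (1) are exactly the arches with $L=2\alpha$, translated to $[-\alpha,\alpha]$.

*Step 2: high and low arches.* As $m\to\bar u$, we have $U\to\bar u$ locally uniformly, so $L\to\infty$.

Now let $(\omega,m)\to(\omega_0,0)$ with $|\omega_0|<2\sqrt a$. Since $U\equiv0$ for $m=0$, the quotient $U/m$ converges in $C^1_{\rm loc}$ to $Y=\partial_mU(\cdot;\omega_0,0)$. This function solves $Y''+\omega_0Y'+aY=0$ with $Y(0)=1$. It is therefore $e^{-\omega_0x/2}$ times a sinusoid of angular frequency $\sqrt{a-\omega_0^2/4}$. Its zeros are simple, so

$$L\to L_0(\omega_0):=\frac{2\pi}{\sqrt{4a-\omega_0^2}},\qquad S\to e^{\omega_0L_0(\omega_0)/2}. \tag{5}$$

*Step 3: $\partial_mL>0$.* Apply (3) to $U$ and $v=\partial_mU$. Here $\sigma=0$, $v(0)=1$ and $W(0)=0$. As $x$ increases from $0$ to $x_+$, and for as long as $v>0$, we have $W'>0$. Hence $W>0$, the ratio $v/U$ increases, and $v\ge U/m$. Thus $v$ cannot have a first zero in $(0,x_+)$, and so $W(x_+)>0$.

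Differentiating $U(x_+)=0$ gives $v(x_+)=-U'(x_+)\,\partial_mx_+$. Therefore

$$0<W(x_+)=e^{\omega x_+}U'(x_+)^2\,\partial_mx_+ .$$

So $\partial_mx_+>0$, and by reflection $\partial_mx_-<0$.

*Step 4: conclusion.* By Steps 2 and 3, the equation $L(\omega,m)=2\alpha$ has a root if and only if $L_0(\omega)<2\alpha$, that is, $|\omega|<\omega^*$. The root $m(\omega)$ is unique, and it is $C^1$ by the implicit function theorem. The function

$$u_\omega(x)=U\big(x+\alpha+x_-(\omega,m(\omega));\,\omega,\,m(\omega)\big)$$

and its first two $x$-derivatives are then $C^1$ in $(x,\omega)$. This gives both regularity claims.

Finally, fix $\delta\in(0,\bar u)$. Since $L(\pm\omega^*,\delta)>L_0(\pm\omega^*)=2\alpha$, we have $m(\omega)<\delta$ for $\omega$ near $\pm\omega^*$. Thus $m(\omega)\to0$ as $\omega\to\pm\omega^*$, and (5) gives $\Lambda(\omega)=S(\omega,m(\omega))\to e^{\pm\omega^*\alpha}$. ∎

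## 4. The slope ratio increases with the speed

**Proposition 3.** *If $\kappa$ is also nondecreasing, then $d\Lambda/d\omega>0$ on $(-\omega^*,\omega^*)$.*

*Proof.* Write $u=u_\omega$, and let $x_0$ be its maximum point.

*Step 1: the function $h:=\dfrac{u'/u}{\kappa(u)}$ is strictly decreasing on $(-\alpha,\alpha)$.*

Apply (3) with $v=u'$ and $\sigma=0$. Then $W'$ has the sign of $u'$, so

$$W\le W(x_0)=-e^{\omega x_0}u(x_0)f(u(x_0))<0.$$

Hence $u'/u$ is strictly decreasing. As $x$ moves away from $x_0$ in either direction, $|u'/u|$ strictly increases and $\kappa(u)$ does not increase, so $|h|$ strictly increases. Since $h$ has the sign of $x_0-x$, the claim follows.

*Step 2: the function $\phi:=\partial_\omega\log u_\omega$ is strictly decreasing on $(-\alpha,\alpha)$.*

Apply (3) with $v=\partial_\omega u_\omega$ and $\sigma=1$. Since $\phi=v/u$ and $v(\pm\alpha)=0$,

$$W=e^{\omega x}u^2\,\phi',\qquad W'=e^{\omega x}u^2\kappa(u)\,(\phi-h),\qquad W(\pm\alpha)=0 .$$

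Suppose that $W$ has a positive maximum, attained at $\xi$. Then $W'(\xi)=0$, so $\phi(\xi)=h(\xi)$. Near $\xi$, the function $\phi$ increases because $W>0$, while $h$ decreases. So $W'>0$ just to the right of $\xi$, a contradiction.

Thus $W\le0$, that is, $\phi'\le0$. If $\phi$ were constant on an interval, then $W=0$ and hence $h=\phi$ there, contrary to Step 1.

*Step 3.* By l'Hôpital's rule, $\phi$ extends continuously to the endpoints, with $\phi(\pm\alpha)=v'(\pm\alpha)/u'(\pm\alpha)$. Therefore

$$\frac{d}{d\omega}\log\Lambda=\frac{v'(-\alpha)}{u'(-\alpha)}-\frac{v'(\alpha)}{u'(\alpha)}=\phi(-\alpha)-\phi(\alpha)>0 .\qquad ∎$$

**Proof of Theorem 1.** By Proposition 2, the pair $(u,\omega)$ solves (1)–(2) if and only if $|\omega|<\omega^*$, $u=u_\omega$ and $\Lambda(\omega)=\lambda$. By Propositions 2 and 3, $\Lambda$ is an increasing $C^1$ diffeomorphism from $(-\omega^*,\omega^*)$ onto $(1/\lambda^*,\lambda^*)$. Set $\omega(\lambda)=\Lambda^{-1}(\lambda)$ and $u(\cdot,\lambda)=u_{\omega(\lambda)}$. This gives every claim except the symmetry. Uniqueness in Proposition 2 gives $u_{-\omega}(x)=u_\omega(-x)$, hence $\Lambda(-\omega)=1/\Lambda(\omega)$, and the symmetry follows. ∎

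**Remark (the logistic case).** For $f(s)=as-bs^p$ with $a,b>0$ and $p>1$, the function $\kappa(s)=b(p-1)s^{p-1}$ is positive and increasing. If $a\le\pi^2/(4\alpha^2)$, then (1) has no solution, since Steps 1–3 of Proposition 2 give $L>L_0\ge2\alpha$. Taking $\alpha=\pi R/k$, we find that the equivariant rotating wave of $k$ species exists if and only if

$$k^2<4aR^2\qquad\text{and}\qquad|\log\lambda|<\pi\sqrt{4aR^2/k^2-1}.$$

It is unique up to translation, and stationary exactly when $\lambda=1$. This is [5, Theorem 1.1], where $k$ is misprinted for $k^2$ in these two inequalities.

## 5. The monotonicity of $\kappa$ cannot be dropped

Remark 1.3 of [5] asks whether the standard KPP condition $\kappa>0$ suffices for Theorem 1. It suffices for the existence range, but not for uniqueness.

**Theorem 4.**

(a) *Assume (F) and $\kappa>0$ on $(0,\bar u)$. Then (1)–(2) has a solution if and only if $1/\lambda^*<\lambda<\lambda^*$.*

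(b) *Let $\alpha=\pi/2$ and*

$$f(s)=5s-\frac{\varepsilon s^2}{1+s}-\varepsilon^2s^2 .$$

*For every sufficiently small $\varepsilon>0$, there is an open interval of values of $\lambda$ for which (1)–(2) has solutions with at least three different speeds.*

The function in (b) is strictly concave on $[0,\infty)$, so $\kappa>0$. It satisfies (F), with $\omega^*=4$ and $\lambda^*=e^{2\pi}$.

*Proof of (a).* By Proposition 2, $\Lambda$ takes every value in $(1/\lambda^*,\lambda^*)$. For the converse, let $F(s)=\int_0^sf$. Along a solution of (1),

$$\big(u'^2+2F(u)\big)'=-2\omega u'^2,\qquad \Big(e^{\omega x}\big(u'^2+\omega uu'+2F(u)\big)\Big)'=\omega e^{\omega x}\int_0^u s\,\kappa(s)\,ds .$$

For $\omega>0$, integrating these identities over $(-\alpha,\alpha)$ gives $1<\Lambda(\omega)<e^{\omega\alpha}<\lambda^*$. The relation $\Lambda(-\omega)=1/\Lambda(\omega)$ covers $\omega\le0$. ∎

*Proof of (b).* Translate the interval to $(0,\pi)$ and fix $t>0$. Let $u$ solve the differential equation with $u(0)=0$ and $u'(0)=t$, using the formula for $f$ on $s>-1$. Then $y=e^{\omega x/2}u/t$ satisfies

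$$y''+\Big(5-\frac{\omega^2}4-\frac{\varepsilon u}{1+u}-\varepsilon^2u\Big)y=0,\qquad y(0)=0,\quad y'(0)=1.$$

On $[0,\pi]$, the function $y$ depends smoothly on $(\omega,\varepsilon)$ near $(4,0)$. At that point $y=\sin x$ and $\partial_\omega y(\pi)=\pi\neq0$. So there is a smooth function $\omega_t(\varepsilon)$, with $\omega_t(0)=4$, along which $y(\pi)=0$. For small $\varepsilon>0$, $y$ is $C^1$-close to $\sin x$ and hence positive on $(0,\pi)$. Thus $u$ solves (1), with slope ratio

$$\lambda_t(\varepsilon)=-e^{\pi\omega_t(\varepsilon)/2}/y'(\pi).$$

Let a dot denote $d/d\varepsilon$ at $\varepsilon=0$ along this curve. Then

$$\dot y''+\dot y=(2\dot\omega_t+P_t)\sin x,\qquad \dot y(0)=\dot y'(0)=\dot y(\pi)=0,\qquad P_t(x):=\frac{te^{-2x}\sin x}{1+te^{-2x}\sin x}.$$

Multiplying by $\sin x$ and by $\cos x$ and integrating gives

$$\dot\omega_t=-\frac1\pi\int_0^\pi P_t\sin^2x\,dx,\qquad \dot y'(\pi)=-\int_0^\pi P_t\sin x\cos x\,dx .$$

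Consequently

$$\frac{\dot\lambda_t}{\lambda^*}=\frac\pi2\dot\omega_t+\dot y'(\pi)=-B(t),\qquad B(t):=\int_0^\pi P_t\,\sin x\,\big(\tfrac12\sin x+\cos x\big)\,dx .$$

As $t\to\infty$, $P_t$ increases strictly to $1$ on $(0,\pi)$, so $B(t)\to\pi/4$. Since $t(1-P_t)\sin x=e^{2x}P_t$, dominated convergence gives

$$t\Big(B(t)-\frac\pi4\Big)\longrightarrow-\int_0^\pi e^{2x}\big(\tfrac12\sin x+\cos x\big)\,dx=\frac3{10}\big(e^{2\pi}+1\big)>0 .$$

So $B$ approaches its limit from above, and we can fix $t_1<t_2$ with $B(t_1)>B(t_2)>0$. We also have $\dot\omega_{t_2}<\dot\omega_{t_1}<0$. Hence, for all small $\varepsilon>0$,

$$0<\omega_{t_2}<\omega_{t_1}<4,\qquad 1<\Lambda(\omega_{t_1})<\Lambda(\omega_{t_2})<\lambda^* .$$

By Proposition 2, $\Lambda$ is continuous and tends to $\lambda^*$ as $\omega\to4$. Also $\Lambda(0)=1$. Every $\lambda$ strictly between $\Lambda(\omega_{t_1})$ and $\Lambda(\omega_{t_2})$ is therefore attained in each of the intervals $(0,\omega_{t_2})$, $(\omega_{t_2},\omega_{t_1})$ and $(\omega_{t_1},4)$. ∎

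## References

[1] H. Gu, B. Lou and M. Zhou, *Long time behavior of solutions of Fisher-KPP equation with advection and free boundaries*, J. Funct. Anal. 269 (2015); arXiv:1501.05716.

[2] P. Hartman, *Ordinary Differential Equations*, 2nd ed., Classics in Applied Mathematics 38, SIAM, 2002.

[3] Z. Li and S. Terracini, *Multiple positive solutions near segregated profiles in Lotka-Volterra competition systems with asymmetric interactions*, arXiv:2611.33975 (2026).

[4] R. Schaaf, *Global Solution Branches of Two Point Boundary Value Problems*, Lecture Notes in Mathematics 1458, Springer, 1990.

[5] G. Spadaro, G. Verzini and A. Zilio, *Selection of the angular speed of rotating waves in segregated reaction-diffusion systems with asymmetric competition*, arXiv:2606.28203 (2026).
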